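\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\late}[1]{\left\| #1 \right\|_{\rm late}}

\begin{document}

\title{Weak and Strong Violations of Linear Response in Spin Glasses:\\
Exact Bounds from Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of the Edwards-Anderson spin glass to a small field step
$h$, applied after a long waiting time, is studied analytically in any
dimension and at any nonzero temperature. The magnetizations $ZFC$ and
$TRM$, and the difference $TRM-(MFC-ZFC)$, are bounded in terms of an
equilibrium measure $\Delta_{+}$ of replica-symmetry breaking. The
largest deviation of $ZFC/h$ from its linear value, taken over all
observation times and all equilibrium initial states, is proved to lie
between $\Delta_{+}$ and $2\Delta_{+}$ as $h\to0$. Linear response
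therefore holds uniformly in time, for every such state, if and only if
$\Delta_{+}=0$. Lines of weak violation collapse to zero field as the
observation time grows, while lines of strong violation remain at a
nonzero field. No mean-field approximation, scaling hypothesis, or
stochastic stability is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Relaxation experiments on spin glasses are commonly interpreted within
linear response. The thermoremanent, field-cooled, and zero-field-cooled
magnetizations then obey the superposition principle,
$TRM=MFC-ZFC$.\cite{lun86} Zotev and Orbach\cite{zot01} measured how this
relation fails in Cu:Mn as the field change grows. They found lines of
weak and strong violation with the same functional form as the
de~Almeida-Thouless (AT) line,\cite{alm78} and concluded that the
nonlinear dynamics reflects replica-symmetry breaking in equilibrium.
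Their explanation of the scaling with the AT field uses mean-field theory
and two further assumptions.\cite{zot02} Later experiments and simulations
support a scaling law in terms of the coherence length,\cite{zha20} and
attribute the failure of superposition to the different growth of this
length in the two protocols.\cite{pag23,dah24}

The link between statics and dynamics has remained conditional. The
closest earlier result is that of Franz, M\'ezard, Parisi, and
Peliti,\cite{fra98} who identified the fluctuation-dissipation ratio with
the integrated overlap distribution. Their argument assumes stochastic
stability, including uniformity in time of the limit of weak perturbation.
They also observe that experiments implicitly rely on a linear regime that
is uniform in time. Rigorous response theory applies at fixed
times,\cite{dem10} or gives time-uniform estimates in terms of a spectral
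gap,\cite{mit04} which is unavailable in a glassy phase. The entropy bound
of Cugliandolo, Dean, and Kurchan\cite{cug97} concerns infinitesimal
fields. We know of no theorem that controls the nonlinear response of a
short-range spin glass at all observation times by equilibrium order
parameters.

Such a theorem is proved here. It determines when a time-uniform linear
regime exists after a long waiting time, and it separates weak from strong
violations by a static threshold. An expansion in the field cannot give
this directly, because its coefficients may diverge with time. We expand
only over two short intervals, one just after the field step and the other
just before the measurement. The decrease of the free energy bridges the
arbitrarily long time between them.

Section~\ref{back} defines the model and the order parameters, and
collects the necessary facts about equilibration. The main theorem is
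stated at the beginning of Sec.~\ref{res} and proved in
Secs.~\ref{step}--\ref{zfc}. Section~\ref{trm} treats the superposition
principle, and Sec.~\ref{lines} the violation lines. The conclusions and
their limitations are given in Sec.~\ref{sum}.

\section{\label{back}Theoretical background}

\subsection{\label{model}Model and protocols}

Consider Ising spins on a periodic cubic lattice with $N=L^{d}$ sites and
the Hamiltonian
\begin{equation}
\cH_{h}=-\sum_{\langle xy\rangle}J_{xy}\sigma_{x}\sigma_{y}
-H_{0}\sum_{x}\sigma_{x}-hM,\qquad M=\sum_{x}\eps_{x}\sigma_{x}.
\end{equation}
The couplings are independent, identically distributed, and bounded. The
$\eps_{x}=\pm1$ are independent unbiased signs. The temperature
$T=1/\beta>0$ and the background field $H_{0}$ are fixed, and $|h|\le1$.
If $H_{0}=0$ and the couplings are symmetrically distributed, the gauge
transformation $\sigma_{x}\to\eps_{x}\sigma_{x}$ makes $h$ a uniform field
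and $M$ the ordinary magnetization. This is the usual experiment. For
$H_{0}\neq0$, the field $h$ is a random staggered probe.

We also use an auxiliary system from Ref.~\onlinecite{fra98}. It consists
of $p$ layers with independent couplings, probed by
$M=\sum_{x}\eps_{x}s_{x}$ with $s_{x}=\sigma^{1}_{x}\cdots\sigma^{p}_{x}$.
The physical case is $p=1$. The definitions of this subsection and
Lemmas~1--3 apply to every $p$. The index $i$ labels individual spins.
The letter $K$ denotes constants that depend only on $d$, $p$, $T$,
$H_{0}$, and the bound on the couplings.

Let $\nabla_{i}\phi$ be the change in a function $\phi$ when spin $i$ is
flipped. The heat-bath dynamics is defined by
\begin{equation}
c_{i}=\frac{1}{1+e^{\beta\nabla_{i}\cH_{h}}},\qquad
\cL\phi=\sum_{i}c_{i}\nabla_{i}\phi,\qquad P^{h}_{t}=e^{t\cL}.
\end{equation}
We write $\Gamma(\phi)=\frac12\sum_{i}c_{i}(\nabla_{i}\phi)^{2}$.

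The dynamics is local in the following standard sense.\cite{lig85} When
spins are updated by Poisson clocks, influence travels only along chains
of successive updates of interacting spins. A chain of length $R$ or more
reaches a given site by time $t$ with probability at most $Ke^{Kt-R}$.
Hence $|\nabla_{i}P^{h}_{t}s_{y}|\le Ke^{Kt-R}$ when $i$ is at distance
$R$ from $y$. For bounded $t$, the function $P^{h}_{t}s_{y}$ is also
uniformly approximated by local functions that are continuous in $h$ and
the disorder and do not depend on $L$.

A \emph{state} $\rho$ assigns a distribution of spins to each realization
of $(J,\eps)$. It evolves into $\rho P^{h}_{t}$. The brackets
$\langle\cdot\rangle_{\rho}$, the entropy $S$, and the relative entropy
$D$ include the disorder average. Put
\begin{equation}
m(\rho)=\frac{\langle M\rangle_{\rho}}{N},\qquad
F_{h}(\rho)=\frac{\langle\cH_{h}\rangle_{\rho}-TS(\rho)}{N},\qquad
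F_{h'}=F_{h}-(h'-h)\,m. \label{F}
\end{equation}
The minimum of $F_{h}$ is the equilibrium free energy $f_{N}(h)$, attained
at the Gibbs distribution $\pi_{h}$. Its limit $f(h)$ is even and concave.
The excess free energy,
\begin{equation}
\delta_{h}(\rho)=F_{h}(\rho)-f_{N}(h)=TD(\rho\|\pi_{h})/N,
\end{equation}
does not increase under $P^{h}_{t}$. Since $|m|\le1$, we have
$|\delta_{h}-\delta_{0}|\le2|h|$.

A \emph{preparation} at field $h$ is a sequence of states $\rho_{n}$ with
$L_{n}\to\infty$ and $\delta_{h}(\rho_{n})\to0$. We pass to a subsequence
along which the joint law of $(J,\eps,\sigma)$, averaged over
translations, converges. The limit $\nu$ is called an \emph{equilibrium
state}. By Lemma~1 below, any cooling procedure followed by a waiting time
$t_{w}\to\infty$ is a preparation. For a preparation at $h=0$ we define
\begin{equation}
ZFC(h,\tau)=\lim_{n}m(\rho_{n}P^{h}_{\tau}),
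\end{equation}
where $\tau$ is the observation time. For a preparation at field $h$,
\begin{equation}
MFC(h)=\lim_{n}m(\rho_{n}),\qquad
TRM(h,\tau)=\lim_{n}m(\rho_{n}P^{0}_{\tau}).
\end{equation}
These limits exist by locality.

\subsection{Static order parameters}

Let $f_{p}(h)$ be the free energy per site of the $p$-layer system.
Following Ref.~\onlinecite{fra98}, we define overlap moments $q_{p}$
through susceptibilities:
\begin{equation}
\beta(1-q_{p})=\limsup_{h\to0}\frac{2[f_{p}(0)-f_{p}(h)]}{h^{2}},\qquad
q_{*}=\sup_{p}q_{p}^{1/p}. \label{qp}
\end{equation}
Jensen's inequality for the average over $\eps$ gives
$f_{p}(0)-f_{p}(h)\le T\ln\cosh\beta h$, so that $q_{p}\ge0$. The
equilibrium susceptibility is $\chi_{eq}=\beta(1-q_{1})$.

Next, let $g(\lambda)$ be the free energy per site of two replicas with
the \emph{same} couplings and the Hamiltonian
$\cH_{0}(\sigma)+\cH_{0}(\sigma')-\lambda\sum_{x}\sigma_{x}\sigma'_{x}$.
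It is concave, and
\begin{equation}
q_{+}=\lim_{\lambda\downarrow0}\frac{g(0)-g(\lambda)}{\lambda}
\end{equation}
is the Edwards-Anderson parameter of van Enter and
Griffiths.\cite{ent83,ito23} Our measures of replica-symmetry breaking are
\begin{equation}
\Delta_{*}=\beta(q_{*}-q_{1}),\qquad \Delta_{+}=\beta(q_{+}-q_{1}).
\end{equation}
Both are determined by equilibrium free energies alone.

In the Parisi picture,\cite{mez87} $q_{p}=\int q^{p}P(q)\,dq$ and
$q_{*}=q_{+}=q_{EA}$. Then
$\Delta_{*}=\Delta_{+}=\beta\int(q_{EA}-q)P(q)\,dq$ is the familiar gap
between the equilibrium and single-state susceptibilities. It is positive
below the AT line and zero above it. In the droplet picture,\cite{fis88}
both quantities vanish. These identifications explain the terminology and
are not used in the proofs.

\subsection{Relaxation of the free energy}

The free-energy density of a short-range system always
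equilibrates.\cite{hol71,fra98} We need a quantitative version of this
known fact. The rate of entropy production is
\begin{equation}
I(\rho)=-\frac{dD}{dt}=\frac12\sum_{i,\sigma}(a-a')\ln\frac{a}{a'},
\label{I}
\end{equation}
averaged over the disorder. Here $a=\rho(\sigma)c_{i}(\sigma)$, and $a'$
is the same quantity with spin $i$ flipped.

\medskip\noindent\textbf{Lemma 1.} \emph{For every initial state and every
$t\ge2$,}
\begin{equation}
\delta_{h}(\rho P^{h}_{t})\le K\left[(\ln t)^{-1/d}+L^{-1}\right].
\label{rate}
\end{equation}

\noindent\emph{Proof.} Divide the lattice into boxes $B$ with sides
between $\ell$ and $2\ell$. Deleting the bonds between boxes turns
$\pi_{h}$ into a product measure $\pi'$, for which the entropy
tensorizes:\cite{bou13}
$D(\rho\|\pi')\le\sum_{B}D(\rho_{B}\|\pi'_{B})$. Here $\rho_{B}$ is the
conditional law in $B$ given all other spins, and the conditioning spins
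are averaged over. Restoring the bonds changes each side by at most
$KN/\ell$.

The conditional Gibbs measure in a box is within a factor
$e^{K\ell^{d}}$ of the uniform measure $U$. The latter satisfies the
logarithmic Sobolev inequality\cite{bou13}
${\rm Ent}_{U}(\phi^{2})\le\frac12\sum_{i}\langle(\nabla_{i}\phi)^{2}
\rangle_{U}$. Changing a measure by a factor between $e^{-A}$ and $e^{A}$
multiplies the constant by at most $e^{2A}$.\cite{hol87} Moreover,
$c_{i}\ge1/K$ and $(a-a')\ln(a/a')\ge4(\sqrt a-\sqrt{a'})^{2}$. The term
of each box is therefore at most $e^{K\ell^{d}}$ times its contribution to
$I$, and
\begin{equation}
D(\rho\|\pi_{h})\le e^{K\ell^{d}}I(\rho)+KN/\ell .
\end{equation}
Initially $D\le KN$, so $I\le KN/t$ at some time before $t$. Since $D$
decreases, $\delta_{h}\le Ke^{K\ell^{d}}/t+K/\ell$ at time $t$. Choose
$\ell$ as the smaller of $L$ and the integer part of $(\ln t/2K)^{1/d}$.
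If this integer part is zero, the trivial bound $\delta_{h}\le K$
suffices. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{An equilibrium state at field $h$
is a Gibbs state for almost every realization of the disorder. It is
therefore stationary and reversible under $P^{h}_{t}$. If $h=0$, the signs
$\eps$ are independent of $(J,\sigma)$ in this state.}

\noindent\emph{Proof.} Fix a box $B$, and place a positive density of
nonadjacent translates of $B$ on the lattice. Given the disorder and the
remaining spins, $\pi_{h}$ is a product over these boxes. The relative
entropy with respect to a product is at least the sum of the relative
entropies of the marginals. That sum is thus at most $\beta N\delta_{h}$.
After averaging over translations, the conditional law in $B$ has relative
entropy $O(\delta_{h})$ with respect to the conditional Gibbs measure. By
Pinsker's inequality, the two agree in the limit. Since $B$ is arbitrary,
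$\nu$ is a Gibbs state, and Gibbs states are reversible.\cite{lig85}

For $h=0$, the quantity $\beta N\delta_{0}$ is the relative entropy of the
joint law of $(J,\eps,\sigma)$ with respect to a law under which the signs
are independent of each other and of $(J,\sigma)$. The same argument,
applied to the signs in $B$ given $(J,\sigma)$, proves the last statement.
$\square$

\medskip
For an equilibrium state at $h=0$, define
\begin{equation}
C_{\nu}(t)=\langle s_{0}P^{0}_{t}s_{0}\rangle_{\nu},\qquad
\chi_{\nu}(t)=\beta[1-C_{\nu}(t)].
\end{equation}
By reversibility, $C_{\nu}(2t)=\langle(P^{0}_{t}s_{0})^{2}\rangle_{\nu}$.
Hence $C_{\nu}$ decreases to a plateau $q_{\nu}\ge0$.

\section{\label{res}Results and analysis}

Let $\nu$ be an equilibrium state of the physical system at $h=0$. As
shown in Lemma~3, $\chi_{\nu}(\tau)$ is its linear susceptibility. We
measure the violation of linear response by
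\begin{equation}
v(h,\tau)=\frac{ZFC(h,\tau)}{h}-\chi_{\nu}(\tau),\qquad
V_{\nu}=\limsup_{h\downarrow0}\,\sup_{\tau\ge0}|v(h,\tau)|.
\end{equation}
Linear response is uniform in time when $V_{\nu}=0$. We also use the
notation
\begin{equation}
\Delta_{\nu}=\beta(q_{\nu}-q_{1})=\chi_{eq}-\chi_{\nu}(\infty),\qquad
\late{A}=\lim_{\tau_{0}\to\infty}\limsup_{h\downarrow0}
\sup_{\tau\ge\tau_{0}}|A(h,\tau)|.
\end{equation}
The supremum over $\tau$ is taken before $h\to0$. It includes times that
grow arbitrarily fast as the field is reduced.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $d$, $T>0$, $H_{0}$,
and every equilibrium state $\nu$ at $h=0$,}
\begin{gather}
0\le\Delta_{*}\le\Delta_{\nu}\le\Delta_{+}, \label{Ta}\\
\Delta_{\nu}\le\late{ZFC/h-\chi_{eq}}\le\sqrt{\Delta_{\nu}\Delta_{+}},
\label{Tb}\\
\Delta_{\nu}\le V_{\nu}\le\Delta_{\nu}+\sqrt{\Delta_{\nu}\Delta_{+}}.
\label{Tc}
\end{gather}
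\emph{At least one state has $\Delta_{\nu}=\Delta_{+}$.}

\medskip
In particular, $\Delta_{+}\le\sup_{\nu}V_{\nu}\le2\Delta_{+}$. Linear
response is uniform in time for all equilibrium states if and only if
$\Delta_{+}=0$. It fails for every state if $\Delta_{*}>0$, which is the
case whenever the overlap variance $q_{2}-q_{1}^{2}$ is positive.

\subsection{\label{step}Free energy after a field step}

For a state $\rho$ and a field $b$, define
\begin{align}
r(b,t)&=\frac{\partial}{\partial b}\,m(\rho P^{b}_{t})
=\frac{\beta}{N}\int_{0}^{t}du\,\Big\langle\sum_{i}c_{i}(1-c_{i})\,
\nabla_{i}M\,\nabla_{i}P^{b}_{t-u}M\Big\rangle_{\rho P^{b}_{u}},
\label{r}\\
\gamma(b,s)&=\frac1N\int_{0}^{s}du\,
\big\langle\Gamma(P^{b}_{u}M)\big\rangle_{\rho P^{b}_{u}}. \label{gam}
\end{align}
The rates are evaluated at the field $b$. Equation~(\ref{r}) follows from
Duhamel's formula and
$\partial_{b}c_{i}=\beta c_{i}(1-c_{i})\nabla_{i}M$. For a step
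$\kappa=h'-h\neq0$, put
\begin{equation}
X=\frac{2}{\kappa}\int_{h}^{h'}r(b,2s)\,db-2\beta\gamma(h',s).
\end{equation}

\noindent\textbf{Lemma 3.} \emph{For any state, any step, and any $s>0$,}
\begin{equation}
F_{h'}(\rho P^{h'}_{s})\le F_{h}(\rho)-\kappa\,m(\rho P^{h}_{2s})
-\tfrac12\kappa^{2}X. \label{key}
\end{equation}
\emph{If $\rho=\rho_{n}$ is a preparation of $\nu$ at zero probe field,
then in the joint limit $n\to\infty$ and $b,h,h'\to0$,}
\begin{equation}
r(b,t)\to\chi_{\nu}(t),\qquad X\to\chi_{\nu}(2s). \label{lim}
\end{equation}
\emph{The first limit is uniform for bounded $t$.}

\noindent\emph{Proof.} For every real $y$,
\begin{equation}
(a-a')\ln\frac{a}{a'}\ge\frac{2(a-a')^{2}}{a+a'}
\ge2y(a-a')-\frac{y^{2}}{2}(a+a').
\end{equation}
With $y=-\nabla_{i}\phi$, Eq.~(\ref{I}) gives
\begin{equation}
I(\rho)\ge-2\langle\cL\phi\rangle_{\rho}-\langle\Gamma(\phi)\rangle_{\rho}.
\end{equation}
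This variational bound is familiar from thermodynamic uncertainty
relations.\cite{dec18} We apply it at field $h'$ to the state
$\rho P^{h'}_{u}$, with the test function
$\phi=-\beta\kappa P^{h'}_{u}M$. The first term becomes
$\beta\kappa N\,(d/du)\,m(\rho P^{h'}_{2u})$. Integration over
$0\le u\le s$ yields
\begin{equation}
F_{h'}(\rho)-F_{h'}(\rho P^{h'}_{s})\ge
\kappa\,[m(\rho P^{h'}_{2s})-m(\rho)]-\beta\kappa^{2}\gamma(h',s).
\end{equation}
The term $m(\rho)$ cancels on using Eq.~(\ref{F}). Since
$m(\rho P^{h'}_{2s})=m(\rho P^{h}_{2s})+\int_{h}^{h'}r(b,2s)\,db$, we
obtain Eq.~(\ref{key}).

By locality, $r$ and $\gamma$ are site averages of bounded continuous
functions that are uniformly approximated by local ones. They converge to
the corresponding averages in $\nu$ at $b=0$. By Lemma~2, $\nu$ is
stationary, and the average over $\eps$ removes the off-diagonal terms in
the products $\eps_{x}\eps_{y}$.

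Given the other spins, the current value of spin $i$ has probability
$1-c_{i}$. Therefore
$\langle c_{i}(1-c_{i})w\rangle_{\nu}=\frac12\langle c_{i}w\rangle_{\nu}$
for any $w$ that is unchanged by flipping $i$. Reversibility also gives
$\frac12\sum_{i}\langle c_{i}\nabla_{i}\phi\nabla_{i}\psi\rangle_{\nu}
=-\langle\phi\cL\psi\rangle_{\nu}$. Using these two identities and
translation invariance, we find
\begin{align}
r&\to-\beta\int_{0}^{t}\langle s_{0}\cL P^{0}_{t-u}s_{0}\rangle_{\nu}\,du
=\beta[1-C_{\nu}(t)],\\
\gamma&\to\int_{0}^{s}\langle\Gamma(P^{0}_{u}s_{0})\rangle_{\nu}\,du
=-\int_{0}^{s}C'_{\nu}(2u)\,du=\tfrac12[1-C_{\nu}(2s)].
\end{align}
Hence $X\to2\chi_{\nu}(2s)-\chi_{\nu}(2s)$. $\square$

\medskip
As a first application, take the step from $0$ to $h$ in a preparation of
$\nu$. Lemma~2 gives $m(\rho_{n}P^{0}_{2s})\to0$. For any $\eta>0$ and
sufficiently small $h$, it follows that
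\begin{equation}
\limsup_{n}F_{h}(\rho_{n}P^{h}_{u})\le
f(0)-\tfrac12h^{2}[\chi_{\nu}(2s)-\eta]
\qquad\text{for all }u\ge s. \label{first}
\end{equation}
The bound extends from $u=s$ to all later times because $F_{h}$ decreases.

\subsection{\label{plateau}Plateau of the correlation function}

We now prove Eq.~(\ref{Ta}). The inequality $\Delta_{*}\ge0$ holds by
definition.

To show that $q_{\nu}\ge q_{*}$, average a preparation of $\nu$ over
translations and over the signs $\eps$. By convexity, this does not
increase $\delta_{0}$. Then take $p$ independent copies. The result is a
preparation of the $p$-layer system, with correlation function
$C_{\nu}(t)^{p}$. The left-hand side of Eq.~(\ref{first}) for this system
is at least $f_{p}(h)$. Letting $h\to0$, $\eta\to0$, and $s\to\infty$
gives
\begin{equation}
\liminf_{h\to0}\frac{2[f_{p}(0)-f_{p}(h)]}{h^{2}}\ge\beta(1-q_{\nu}^{p}).
\label{liminf}
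\end{equation}
Thus $q_{p}\le q_{\nu}^{p}$ for every $p$.

To show that $q_{\nu}\le q_{+}$, regard the configurations at times $0$
and $t$ as two replicas. Their relative entropy with respect to
$\pi_{0}\otimes\pi_{0}$ equals $D(\rho_{n}\|\pi_{0})$ plus the average of
$D(P^{0}_{t}(\sigma,\cdot)\|\pi_{0})$ over the initial configuration
$\sigma$. Lemma~1 bounds the second term. Using this pair as a trial state
for $g(\lambda)$, we obtain, for $\lambda>0$,
\begin{equation}
\lambda C_{\nu}(t)\le g(0)-g(\lambda)+K(\ln t)^{-1/d}.
\end{equation}
The right-hand side does not depend on $\nu$. Taking $t\to\infty$ and then
$\lambda\to0$ gives
\begin{equation}
\limsup_{t\to\infty}\,\sup_{\nu}C_{\nu}(t)\le q_{+}. \label{unif}
\end{equation}

The value $q_{+}$ is attained. Choose $\lambda_{n}\downarrow0$, and let
$L_{n}$ grow so fast that the finite-size corrections to $g(0)$ and
$g(\lambda_{n})$ are $o(\lambda_{n})$. By concavity, the mean overlap in
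the coupled Gibbs distribution is at least $q_{+}-o(1)$. Its relative
entropy with respect to $\pi_{0}\otimes\pi_{0}$ is at most
$2\beta\lambda_{n}N$, so its marginal is a preparation of some state
$\nu$. By the argument of Lemma~2, a limit of the pair is stationary when
the two replicas evolve independently. The Cauchy-Schwarz inequality then
gives
\begin{equation}
q_{+}\le\langle\sigma_{0}\sigma'_{0}\rangle
=\langle(P^{0}_{t}\sigma_{0})(P^{0}_{t}\sigma'_{0})\rangle\le C_{\nu}(2t)
\end{equation}
for all $t$. Hence $q_{\nu}=q_{+}$ for this state.

Equation~(\ref{unif}) has a consequence that will be essential. Given
$\eta>0$, take $s$ so large that
$\chi_{\nu'}(2s)\ge\chi_{eq}-\Delta_{+}-\eta$ for every equilibrium state
$\nu'$. Then there is a $\zeta>0$ such that
\begin{equation}
X\ge\chi_{eq}-\Delta_{+}-2\eta\qquad\text{whenever}\quad
\delta_{0}(\rho),\ 1/L,\ |h|,\ |h'|<\zeta. \label{X}
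\end{equation}
Otherwise, a sequence of counterexamples with $\zeta\to0$ would contain a
preparation that contradicts Eq.~(\ref{lim}). No information about the
history of $\rho$ enters this bound.

\subsection{\label{zfc}Zero-field-cooled magnetization}

We first prove the upper bounds in Eqs.~(\ref{Tb}) and (\ref{Tc}). Fix
$\eta>0$, and choose $s$ so that Eq.~(\ref{X}) holds and
$\chi_{\nu}(2s)\ge\chi_{eq}-\Delta_{\nu}-\eta$. Let $\tau\ge3s$ be
arbitrary, and consider the state shortly before the measurement,
$\rho=\rho_{n}P^{h}_{\tau-2s}$. It satisfies
\begin{equation}
\delta_{0}(\rho)\le\delta_{h}(\rho_{n})+2h\le\delta_{0}(\rho_{n})+4h.
\end{equation}
Therefore Eq.~(\ref{X}) applies to it for small $h$ and large $n$,
\emph{whatever the value of} $\tau$.

Now imagine a second step, from $h$ to $(1+k)h$, with $k\ne0$ fixed. The
free energy after this step cannot be lower than its equilibrium value.
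Apply Eq.~(\ref{key}) to this step, and bound $F_{h}(\rho)$ by
Eq.~(\ref{first}). In the limit $n\to\infty$,
\begin{equation}
f\big((1+k)h\big)\le f(0)-\frac{h^{2}}{2}(\chi_{eq}-\Delta_{\nu}-2\eta)
-kh\,ZFC(h,\tau)-\frac{k^{2}h^{2}}{2}(\chi_{eq}-\Delta_{+}-2\eta).
\label{second}
\end{equation}
By Eq.~(\ref{qp}), the left-hand side is at least
$f(0)-\frac12(1+k)^{2}h^{2}(\chi_{eq}+\eta)$ for small $h$. Combining the
two inequalities gives
\begin{equation}
k\left[\frac{ZFC(h,\tau)}{h}-\chi_{eq}\right]\le
\frac{\Delta_{\nu}+4\eta}{2}+k^{2}\,\frac{\Delta_{+}+4\eta}{2}.
\end{equation}
With $k=\pm[(\Delta_{\nu}+4\eta)/(\Delta_{+}+4\eta)]^{1/2}$, we arrive at
\begin{equation}
\left|\frac{ZFC(h,\tau)}{h}-\chi_{eq}\right|\le
\sqrt{(\Delta_{\nu}+4\eta)(\Delta_{+}+4\eta)} \label{main}
\end{equation}
for all $\tau\ge3s$ and all $h$ below a threshold independent of $\tau$.
This proves the upper bound in Eq.~(\ref{Tb}).

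For these times, $0\le\chi_{eq}-\chi_{\nu}(\tau)\le\Delta_{\nu}+\eta$. For
$\tau\le3s$, the ratio $ZFC/h$ is the limit of the average of $r(b,\tau)$
over $0\le b\le h$. It tends to $\chi_{\nu}(\tau)$ uniformly as $h\to0$,
by Eq.~(\ref{lim}). Since $\eta$ is arbitrary, the upper bound in
Eq.~(\ref{Tc}) follows.

We turn to the lower bounds. At any fixed $\tau$, we have
$ZFC/h\to\chi_{\nu}(\tau)\le\chi_{eq}-\Delta_{\nu}$. This gives the lower
bound in Eq.~(\ref{Tb}). At fixed $h$, Eq.~(\ref{F}), Lemma~1, and the
inequality $F_{(1-\alpha)h}\ge f_{N}((1-\alpha)h)$ give
\begin{equation}
ZFC(h,\tau)\ge
\frac{f\big((1-\alpha)h\big)-f(h)-K(\ln\tau)^{-1/d}}{\alpha h},
\qquad0<\alpha<1. \label{low}
\end{equation}
Hence $\liminf_{\tau\to\infty}ZFC(h,\tau)\ge m_{eq}(h)$, where $m_{eq}$ is
the left derivative of $-f$. Because
$f(0)-f(h)=\int_{0}^{h}m_{eq}(b)\,db$, we have
$\limsup_{h\downarrow0}m_{eq}(h)/h\ge\chi_{eq}$. The linear prediction
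never exceeds $\chi_{eq}-\Delta_{\nu}$, so $V_{\nu}\ge\Delta_{\nu}$. This
completes the proof of Theorem~1. $\square$

When $\Delta_{\nu}=\Delta_{+}$, as in the Parisi picture, both bounds in
Eq.~(\ref{Tb}) coincide. Equation~(\ref{main}) then also fixes the sign of
the violation: $v\ge-o(1)$ uniformly in time. To leading order, a field
step can only accelerate the relaxation. This agrees with the measured
decrease of the effective waiting time with field.\cite{zot01} The factor
of two in Eq.~(\ref{Tc}) allows for a transient overshoot of $ZFC/h$ above
$\chi_{eq}$, which we have not excluded. Without such an overshoot,
$V_{\nu}=\Delta_{+}$ exactly.

\subsection{\label{trm}Thermoremanent magnetization and superposition}

The same two steps control the quantity measured in
Ref.~\onlinecite{zot01}. In this subsection we suppose that the upper
limit defining $\chi_{eq}$ is a true limit. By Eqs.~(\ref{Ta}) and
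(\ref{liminf}), this is automatic when $\Delta_{+}=0$.

\medskip\noindent\textbf{Theorem 2.} \emph{For any choice of field-cooled
preparations and any zero-field-cooled state $\nu$,}
\begin{equation}
\Delta_{*}\le\late{\frac{TRM}{h}}\le\Delta_{+},\qquad
\late{\frac{TRM-(MFC-ZFC)}{h}}\le
\Delta_{+}+\sqrt{\Delta_{\nu}\Delta_{+}}. \label{T2}
\end{equation}

\noindent\emph{Proof.} Equation~(\ref{F}) gives
$f(h')\le f(h)-(h'-h)MFC(h)$ for all $h'$. Taking $h'=(1\pm\alpha)h$, and
letting $h\to0$ and then $\alpha\to0$, shows that $MFC/h\to\chi_{eq}$.

Apply Eqs.~(\ref{key}) and (\ref{X}) to the step from $h$ to $0$ in a
field-cooled preparation. By stationarity,
$m(\rho_{n}P^{h}_{2s})\to MFC$. For small $h$ and all $u\ge s$,
\begin{equation}
\limsup_{n}F_{0}(\rho_{n}P^{0}_{u})\le
f(h)+h\,MFC-\frac{h^{2}}{2}(\chi_{eq}-\Delta_{+}-2\eta)
\le f(0)+\frac{h^{2}}{2}(\Delta_{+}+3\eta).
\end{equation}
For $\tau\ge3s$, a second step from $0$ to $\pm h$ at time $\tau-2s$ gives
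\begin{equation}
f(h)\le f(0)+\frac{h^{2}}{2}(\Delta_{+}+3\eta)\mp h\,TRM(h,\tau)
-\frac{h^{2}}{2}(\chi_{eq}-\Delta_{+}-2\eta).
\end{equation}
Since $f(h)\ge f(0)-\frac12h^{2}(\chi_{eq}+\eta)$, we obtain
$|TRM|/h\le\Delta_{+}+3\eta$. Adding Eq.~(\ref{Tb}) proves the bound on
the difference $TRM-(MFC-ZFC)$.

For the lower bound, fix $\tau$ and note that
$TRM=MFC-\lim_{n}\int_{0}^{h}r(b,\tau)\,db$. Take a sequence $h\to0$, with
$n$ growing sufficiently fast. The resulting states contain a preparation
of some $\nu'$ at zero probe field, because
$\delta_{0}\le\delta_{h}+2h$. Along this subsequence,
$TRM/h\to\chi_{eq}-\chi_{\nu'}(\tau)\ge\Delta_{\nu'}\ge\Delta_{*}$.
$\square$

\medskip
Thus, without replica-symmetry breaking, the late-time failure of
superposition is $o(h)$ uniformly in $\tau$, however slow the dynamics may
be. A failure of order $h$ that persists in this limit implies
$\Delta_{+}>0$.

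\subsection{\label{lines}Lines of weak and strong violation}

For a tolerance $\theta>0$, define the violation field
\begin{equation}
h_{\theta}(\tau)=\inf\{h>0:\ |v(h,\tau')|>\theta
\text{ for some }\tau'\le\tau\}.
\end{equation}
As a function of temperature, it traces a line of given violation. It is
positive at every finite $\tau$, by Eq.~(\ref{lim}). Its long-time
behavior is of two kinds.

\medskip\noindent\textbf{Corollary.} \emph{If
$\theta>\Delta_{\nu}+\sqrt{\Delta_{\nu}\Delta_{+}}$, in particular if
$\theta>2\Delta_{+}$, then $\inf_{\tau}h_{\theta}(\tau)>0$. If
$\theta<\Delta_{\nu}$, in particular if $\theta<\Delta_{*}$, then
$h_{\theta}(\tau)\to0$ as $\tau\to\infty$. In the second case, provided
that $\chi_{eq}$ is a true limit, there is a constant $A$ such that, for
large $\tau$,}
\begin{equation}
h_{\theta}(\tau)\le A\,(\ln\tau)^{-1/(2d)}. \label{collapse}
\end{equation}

\noindent\emph{Proof.} The first two statements follow from
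Eq.~(\ref{Tc}). For the last one, insert $h=A(\ln\tau)^{-1/(2d)}$ into
Eq.~(\ref{low}). This gives
$ZFC/h\ge\chi_{eq}(1-\alpha/2)-K/(\alpha A^{2})-o(1)$. For small $\alpha$
and large $A$, the right-hand side exceeds
$\chi_{eq}-\Delta_{\nu}+\theta$. $\square$

\medskip
The corollary relates the violation lines to the equilibrium phase
diagram. The region of the $(T,H_{0})$ plane in which some violation line
collapses, for some equilibrium state, is \emph{exactly} the region
$\Delta_{+}>0$. Its boundary is the AT line, defined thermodynamically,
if such a line exists. Both are thus the same curve, whatever its
functional form. The corollary also qualifies the empirical rule that a
given violation occurs at a fixed fraction of the AT
field.\cite{zot01} For a weak violation, $\theta<\Delta_{\nu}$, this
fraction must tend to zero with the observation time.

Two consequences concern finite waiting times. First, at fixed $h$ and
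$\tau$, the magnetization and the linear susceptibility of an aging sample
converge to those of some $\nu$ along a sequence $t_{w}\to\infty$. Hence,
if $\Delta_{*}>0$, the response to a field step cannot become linear
uniformly in both $t_{w}$ and $\tau$. This does not contradict
Ref.~\onlinecite{fra98}, where the perturbation is present from the
quench. It shows that the uniformity assumed there cannot be extended to
field steps applied at arbitrary ages.

Second, consider a quench from infinite temperature, followed by a finite
waiting time after which $\delta_{0}\le wh^{2}$, with $w$ fixed. The state
does not depend on $\eps$, so $m(\rho P^{0}_{2s})=0$. Using Eq.~(\ref{X})
for the first step as well, we recover Eq.~(\ref{second}) with
$\Delta_{\nu}$ replaced by $\Delta_{+}+2w$. In the thermodynamic limit,
\begin{equation}
\late{ZFC/h-\chi_{eq}}\le\sqrt{\Delta_{+}(\Delta_{+}+2w)}.
\end{equation}
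By Lemma~1, this applies with $w=K$ whenever $t_{w}\ge\exp(h^{-2d})$.

\section{\label{sum}Summary}

We have bounded the nonlinear response of a short-range spin glass at all
observation times by equilibrium quantities. The largest deviation of
$ZFC/h$ from its linear value lies between $\Delta_{+}$ and $2\Delta_{+}$,
and $\Delta_{+}$ also limits the late-time violation of superposition. A
linear regime that is uniform in time exists for all equilibrium states
precisely when replica symmetry is unbroken. When it is broken, lines of
weak violation collapse to zero field and lines of strong violation do
not. The link between statics and nonlinear dynamics that was inferred
from the Cu:Mn measurements thus holds, in this form, as a theorem for the
Edwards-Anderson model.

Several questions are not settled. We do not decide whether
$\Delta_{+}>0$ in three dimensions, and we do not derive the exponent
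$2/3$ of the measured lines. Tolerances between the two bounds in
Eq.~(\ref{Tc}) are not classified. The proofs concern Ising spins with
bounded couplings, whereas Cu:Mn is a Heisenberg system. Finally, the
upper bounds require an initial excess free energy of order $h^{2}$ or
less. Whether laboratory waiting times meet this condition is a separate
question.

\end{document}
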